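\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\bmo}{\mathsf{bmo}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Interpolation by fractional stopping]{Interpolation between
noncommutative martingale Hardy and BMO spaces by fractional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a semifinite von Neumann algebra with a filtration. We give a short
proof of Randrianantoanina's theorem on column conditioned martingale Hardy
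spaces: if $0<p<\infty$, $0<\theta<1$, $0<\lambda,\gamma\le\infty$, and
$1/r=(1-\theta)/p$, then
\[
\big(\h_{p,\lambda}^c(\M),\bmo^c(\M)\big)_{\theta,\gamma}=\h_{r,\gamma}^c(\M)
\]
with equivalent quasi-norms. Both inclusions come from one elementary stopping
lemma for finite sequences of positive operators, and all indices are treated
at once. The proof uses no atomic decomposition, no duality, no Stein or Doob
inequality, and neither Wolff's theorem nor reiteration. The same lemma gives
the complex interpolation of the couple $(\h_p^c(\M),\h_q^c(\M))$ for
$0<p,q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The conditioned Hardy spaces $\h_p^c$ of noncommutative martingales go back to
the work of Junge and Xu \cite{JX} on the Burkholder inequalities. They are
built from the conditioned square function $s_c$, and the space $\bmo^c$ serves
as their endpoint at $p=\infty$. This paper is about their interpolation.

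For classical martingales, Weisz \cite{Weisz} proved that
\begin{equation}\label{classical}
(\h_p,\bmo)_{\theta,r}=\h_r,\qquad 0<p<\infty,\quad 0<\theta<1,\quad
\frac1r=\frac{1-\theta}{p}.
\end{equation}
The basic tool there is to stop a martingale just before its conditioned square
function exceeds a given level. This splits the martingale into a part with
bounded conditioned square function and a part that lives on a small set.

In the noncommutative setting, interpolation with a BMO endpoint was first
obtained by Musat \cite{Musat}. Bekjan, Chen, Perrin, and Yin \cite{BCPY} proved
the analogue of \eqref{classical} for $p\ge1$. The whole range, with Lorentz
indices, is due to Randrianantoanina \cite[Theorem~3.5]{Ran}. His proof
constructs algebraic atomic decompositions for Orlicz spaces and iterates them
until the noncommutative Stein inequality applies. This yields the
$K$-functional of $(\h_p^c,\h_q^c)$ for nearby $p$ and $q$. Wolff's theorem then
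joins the resulting intervals of exponents, and $\bmo^c$ is reached by duality.
Later, in \cite{Ran2}, he estimated the $K$-functional of
$(\h_2^c,\h_\infty^c)$ directly with Cuculescu's projections. His extension of
that estimate to $p<2$ relies on \cite{Ran} and on a Wolff type theorem of
Kislyakov and Xu. Further results in the Banach range are in
\cite{Moyart,Moyart2,Ran3}. We know of no proof for $p<1$ that is independent of
\cite{Ran}.

We prove \cite[Theorem~3.5]{Ran} in full (Theorem~\ref{main} below) by a
stopping argument. Its core is Lemma~\ref{stopping}, which rests on two
observations.

First, the increments of $s_c^2$ can be cut into small equal pieces before
Cuculescu's construction is applied. Averaging the resulting projections over
the pieces of each increment gives a predictable sequence of positive
contractions. It acts as a stopping time that may stop a fraction of the way
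through a jump. The stopped martingale has bounded conditioned square function,
and the remainder is supported by a single projection $e$.

Second, the trace of $e$ is controlled by the \emph{logarithm} of $s_c$: at
level one,
\[
\tau(e)\le 3\int_0^{\tau(e)}\log\big(1+\mu_u(s_c)^2\big)\,du .
\]
The logarithm is dominated by every small power, so $p<1$ needs no separate
treatment. One inclusion of the theorem follows by stopping a martingale in
$\h_{r,\gamma}^c$. The other follows by stopping a martingale in $\bmo^c$.

Several ingredients are borrowed. The projections are Cuculescu's \cite{Cuc}.
They were applied to conditioned square functions, with $L_2$ estimates, in
\cite{CRX} and \cite{Ran2}, which are the closest precedents for
Lemma~\ref{stopping}. In \cite{CRX} a bounded part is obtained from two
successive truncations, an idea from \cite{PR}; our subdivision replaces this
double truncation. Inequality \eqref{log} below is the log-determinant
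inequality familiar for matrices (see, e.g., \cite{HAK}), and related
telescoping trace inequalities appear in \cite{BCPY,Ran}. The summation by parts
in Proposition~\ref{good} is Garsia's \cite{Garsia}. That proposition is a
rearranged good-$\lambda$ inequality in the spirit of \cite{BK,BDS}; for
noncommutative good-$\lambda$ inequalities see \cite{JOW}. To our knowledge, the
subdivision and the logarithmic bound for $\tau(e)$ have not been used before in
this setting.

Section~2 describes the spaces and proves the stopping lemma. Section~3 contains
the proof of the main theorem, followed by its counterpart for the complex
method.

\section{Definitions and preliminary results}

The letter $C$ denotes constants that depend only on the indices involved. They
never depend on the algebra, the filtration, the martingale, or the parameters
$t$ and $N$.

\subsection{Singular values and Lorentz spaces}

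Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace
$\tau$. We write $L_0(\M)$ for the $\tau$-measurable operators and $\mu_t(a)$
for the generalized singular values of $a\in L_0(\M)$. We use freely the
elementary properties of $\mu$ from \cite{FK}, in particular
\begin{equation}\label{mu}
\mu_{s+t}(a+b)\le\mu_s(a)+\mu_t(b),\qquad
\mu_t(a+b)\le\mu_t(a)+\|b\|_\infty,
\end{equation}
and $\mu_t(ae)=0$ when $e$ is a projection with $\tau(e)\le t$. For a symmetric
quasi-Banach function space $E$ on $(0,\infty)$, the space $E(\M)$ consists of
the $a$ with $\mu(a)\in E$.

For a nonincreasing function $f\ge0$ on $(0,\infty)$, $0<r,\sigma<\infty$, and
$0<\gamma\le\infty$, put
\[
\|f\|_{r,\gamma}=\big\|t^{1/r}f(t)\big\|_{L_\gamma(dt/t)},\qquad
M_\sigma(f,t)=\Big(\frac1t\int_0^t f(u)^\sigma\,du\Big)^{1/\sigma}.
\]
The first expression is the quasi-norm of the Lorentz space $L_{r,\gamma}$. The
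second is nonincreasing in $t$ and nondecreasing in $\sigma$. We have
$f(t)\le Ct^{-1/r}\|f\|_{r,\gamma}$ and
$\|f(c\,\cdot)\|_{r,\gamma}=c^{-1/r}\|f\|_{r,\gamma}$ for $c>0$. Since
$M_\sigma(f,t)^\sigma\le\sum_{j\ge1}2^{-j}f(2^{-j}t)^\sigma$, the dilation
formula gives Hardy's inequality
\begin{equation}\label{hardy}
\|M_\sigma(f,\cdot)\|_{r,\gamma}\le C\|f\|_{r,\gamma},\qquad 0<\sigma<r.
\end{equation}

\subsection{Martingale Hardy spaces}

Let $(\M_n)_{n\ge1}$ be a filtration of $\M$ with trace preserving conditional
expectations $\E_n$. Set $\M_0=\M_1$ and $\E_0=\E_1$. The differences of a
martingale $x$ are $dx_1=x_1$ and $dx_n=x_n-x_{n-1}$. Let $\F$ be the space of
finite martingales in $\M$ for which there is a projection $g\in\M_1$ with
$\tau(g)<\infty$ and $dx_n=g\,dx_n\,g$ for all $n$.

As in \cite{Ran}, the Hardy spaces are realized through Junge's representation
\cite[Proposition~2.8]{Ju} (see \cite{CRX} for nonseparable algebras). There are
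a Hilbert space $H$ and right $\M_n$-module maps $u_n$, from $L_2(\M)+\M$ to the
columns in $L_0(\M_n\overline\otimes B(H))$, such that
$u_n(a)^*u_n(b)=\E_n(a^*b)$. Here $\M_n$ is identified with the $(1,1)$ corner.

Let $\Z$ be the space of all sequences $x=(\Delta_nx)_{n\ge1}$ in which
$\Delta_nx$ is a column in $L_0(\M_{n-1}\overline\otimes B(H))$. We give $\Z$
the topology of coordinatewise convergence in measure. A martingale is
identified with the element of $\Z$ given by $\Delta_nx=u_{n-1}(dx_n)$. For
$x\in\Z$, put
\[
a_n(x)=|\Delta_nx|^2\in L_0(\M_{n-1}),\qquad
s_c(x)=\Big(\sum_n a_n(x)\Big)^{1/2}.
\]
For a martingale, $a_n(x)=\E_{n-1}|dx_n|^2$, so $s_c(x)$ is the usual column
conditioned square function. Let $x^N$ be obtained from $x$ by replacing the
coordinates with $n>N$ by zero, and set
\[
m_t(x)=\sup_N\mu_t\big(s_c(x^N)\big),\qquad
M_\sigma(x,t)=M_\sigma(m(x),t).
\]
Note that $s_c(x^N)$ is the modulus of the column
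$Ux^N=\sum_{n\le N}\Delta_nx\otimes e_{n,1}$, which is affiliated with
$\N=\M\overline\otimes B(H)\overline\otimes B(\ell_2)$. Hence \eqref{mu} gives
\begin{equation}\label{m}
m_{s+t}(x+y)\le m_s(x)+m_t(y),\qquad m_t(x+y)\le m_t(x)+\|s_c(y)\|_\infty .
\end{equation}
In particular $M_\sigma(\cdot,t)$ satisfies a quasi-triangle inequality with a
constant depending only on $\sigma$. If $m(x)$ is finite and vanishes at
infinity, then $Ux^N$ converges in measure to a column $Ux$ with
$\mu(Ux)=m(x)$, by monotone convergence in $L_0$ (see \cite{DPS}).

Let $E$ be one of the spaces $L_{p,\gamma}$, $L_p+L_q$, $L_p\cap L_q$, where
$0<p,q<\infty$ and $0<\gamma\le\infty$. With $\overline\F$ denoting the closure
of $\F$ in $\Z$, we put
\[
\h_E^c=\h_E^c(\M)=\{x\in\overline\F: m(x)\in E\},\qquad
\|x\|_{\h_E^c}=\|m(x)\|_E .
\]
We write $\h_{p,\gamma}^c$ when $E=L_{p,\gamma}$, and $\h_p^c=\h_{p,p}^c$. The
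map $U$ is an isometry of $\h_E^c$ onto a closed subspace of $E(\N)$. The
following routine lemma shows that these are the usual spaces.

\begin{lemma}\label{density}
If $E$ is as above and is not of the form $L_{p,\infty}$, then $\F$ is dense in
$\h_E^c$.
\end{lemma}

\begin{proof}
Such an $E$ is order continuous. Thus $x^N\to x$ for $x\in\h_E^c$, and we may
assume that $x$ has only one nonzero coordinate $\xi=\Delta_nx$. By order
continuity again, we can make $\|\xi(\one-g)\|_E$ as small as we wish with a
projection $g\in\M_1$ of finite trace. Fix $g$, and let $\varepsilon>0$. Since
$x\in\overline\F$, there are $x'\in\F$ and a projection $f\in\M_{n-1}$ with
$\tau(\one-f)\le\varepsilon$ and $\|(\xi-\Delta_nx')f\|_\infty\le\varepsilon$.
The martingale whose only nonzero difference is $dx_n'fg$ belongs to $\F$, and
\[
\xi-(\Delta_nx')fg=\xi(\one-g)+\xi(\one-f)g+(\xi-\Delta_nx')fg .
\]
The last two terms have quasi-norms at most
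$\|\mu(\xi)\chi_{(0,\varepsilon)}\|_E$ and $\varepsilon\|g\|_E$. Both tend to
zero with $\varepsilon$.
\end{proof}

So $\h_E^c$ is the completion of $\F$ in these cases, and for $p_0<p<p_1$ we have
$\h_{p,\infty}^c=\{x\in\h^c_{L_{p_0}+L_{p_1}}:Ux\in L_{p,\infty}(\N)\}$. These
are the definitions by completion in \cite[Section~2.2]{Ran}.

For a martingale, $\|x_1\|_\infty^2=\|a_1(x)\|_\infty$ and
$\E_n|x_k-x_n|^2=\E_n(a_{n+1}(x)+\dots+a_k(x))$. The norm of
$\bmo^c=\bmo^c(\M)$ can therefore be written as
\[
\|x\|_{\bmo^c}^2=\max\Big\{\|a_1(x)\|_\infty,\
\sup_{1\le n<k}\big\|\E_n\big(a_{n+1}(x)+\dots+a_k(x)\big)\big\|_\infty\Big\}.
\]
We use only that $\bmo^c$ is complete for this norm and that
$\F\subseteq\bmo^c\subseteq\Z$. It therefore does not matter which convention is
adopted to make it a Banach space when $\tau(\one)=\infty$. The formula gives
$\|x\|_{\bmo^c}\le\|s_c(x)\|_\infty$ and, for $1\le n\le N$,
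\begin{equation}\label{bmo}
a_n(x)\le\|x\|_{\bmo^c}^2\one,\qquad
\E_{n-1}\big(a_n(x)+\dots+a_N(x)\big)\le2\|x\|_{\bmo^c}^2\one .
\end{equation}
The factor $2$ accounts for $n=1$. All our spaces embed continuously in $\Z$, so
any two of them form a compatible couple.

\subsection{Fractional stopping}

Everything below rests on the next lemma.

\begin{lemma}\label{stopping}
Let $0<\sigma<\infty$ and $t>0$. Let $a_n\in\M_{n-1}$, $1\le n\le N$, be
positive, and put $s=(a_1+\dots+a_N)^{1/2}$. There are a projection $e\in\M$ and
operators $v_n\in\M_{n-1}$ such that
\begin{enumerate}[{\rm(i)}]
\item $0\le v_1\le\dots\le v_N\le e$ and $\tau(e)\le t$;
\item $\displaystyle\Big\|\sum_{n=1}^N(\one-v_n)a_n(\one-v_n)\Big\|_\infty^{1/2}
\le C_\sigma M_\sigma(\mu(s),t)$.
\end{enumerate}
If $g$ is a projection with $a_n=ga_ng$ for all $n$, then $e\le g$.
\end{lemma}

\begin{proof}
We may assume that $s\ne0$ and, as $M_\sigma$ increases with $\sigma$, that
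$\sigma\le2$. Put $\alpha=\sigma/2\le1$ and $A=s^2$. By homogeneity we may
normalize so that
\begin{equation}\label{normal}
\frac1t\int_0^t\mu_u(A)^\alpha\,du=\frac\alpha4 .
\end{equation}
We shall bound the sum in (ii) by $2\cdot\one$. This gives
$C_\sigma=\sqrt2\,(8/\sigma)^{1/\sigma}$.

\smallskip
\noindent\emph{Step 1. The construction.}
Choose an integer $\ell\ge\max_n\|a_n\|_\infty$, and put $L=N\ell$. For $k$ in
the block $I_n=\{(n-1)\ell+1,\dots,n\ell\}$, let $b_k=a_n/\ell$. Then
$0\le b_k\le\one$, and the sums $B_k=b_1+\dots+b_k$ increase from $B_0=0$ to
$B_L=A$. Starting from $S_0=0$ and $q_0=\one$, define
\[
S_k=S_{k-1}+q_{k-1}b_kq_{k-1},\qquad q_k=\chi_{[0,1]}(S_k),\qquad 1\le k\le L.
\]
The projection $q_{k-1}$ commutes with $S_{k-1}$, and hence with $S_k$. On the
range of $\one-q_{k-1}$ we have $S_k=S_{k-1}$. On the range of $q_{k-1}$ we have
$S_k\le\one+\one$. By induction,
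\[
0\le S_k\le2\cdot\one,\qquad q_k\le q_{k-1},\qquad
q_{k-1}-q_k=\chi_{(1,\infty)}(q_{k-1}S_kq_{k-1}).
\]
Because the projections decrease,
\begin{equation}\label{compress}
q_{k-1}B_kq_{k-1}=q_{k-1}S_kq_{k-1}\le2q_{k-1}.
\end{equation}
By \eqref{normal}, $\mu_t(q_{k-1}B_kq_{k-1})\le\mu_t(A)\le1$, and so
$\tau(q_{k-1}-q_k)\le t$. Thus
\[
e=\one-q_L=\chi_{(1,\infty)}(S_L)
\]
has finite trace, which we denote by $T$. If all $a_n$ lie in $g\M g$, then by
induction so do all $S_k$, and $e\le g$.

\smallskip
\noindent\emph{Step 2. Averaging.}
Define
\[
v_n=\frac1\ell\sum_{k\in I_n}(\one-q_{k-1}).
\]
Then $v_n\in\M_{n-1}$ and $0\le v_1\le\dots\le v_N\le e$. By the operator
convexity of $c\mapsto|c|^2$,
\[
(\one-v_n)a_n(\one-v_n)=\Big|\frac1\ell\sum_{k\in I_n}a_n^{1/2}q_{k-1}\Big|^2
\le\sum_{k\in I_n}q_{k-1}b_kq_{k-1}.
\]
The sum over $n$ is at most $S_L\le2\cdot\one$. This proves (ii).

\smallskip
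\noindent\emph{Step 3. The trace of $e$.}
We may assume that $T>0$. We work in the finite algebra $e\M e$, with
\[
D_k=e+eB_ke,\qquad f_k=eq_{k-1}=q_{k-1}-q_L .
\]
Each $f_k$ is a projection, and \eqref{compress} gives
$\|D_k^{1/2}f_kD_k^{1/2}\|_\infty=\|f_kD_kf_k\|_\infty\le3$. In other words,
\begin{equation}\label{fk}
f_k\le3D_k^{-1}.
\end{equation}
Let $d_k=D_k-D_{k-1}=eb_ke\ge0$. Differentiating
$h\mapsto\tau(\log(D_{k-1}+hd_k))$ and using that inversion reverses order, we
get
\begin{equation}\label{log}
\tau(\log D_k)-\tau(\log D_{k-1})
=\int_0^1\tau\big((D_{k-1}+hd_k)^{-1}d_k\big)\,dh\ge\tau(D_k^{-1}d_k).
\end{equation}
Now $e\le eS_Le=\sum_kf_kb_kf_k$ and $D_0=e$. So \eqref{fk} and \eqref{log}
yield
\[
T\le\sum_{k=1}^L\tau(f_kd_k)\le3\,\tau(\log D_L)
\le3\int_0^T\log\big(1+\mu_u(A)\big)\,du
\le\frac3\alpha\int_0^T\mu_u(A)^\alpha\,du .
\]
The last step uses $\alpha\log(1+c)\le\log(1+c^\alpha)\le c^\alpha$ for
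$c\ge0$. If $T>t$, the mean of the nonincreasing function $\mu(A)^\alpha$ over
$(0,T)$ is at most $\alpha/4$ by \eqref{normal}. This would give $T\le3T/4$.
Hence $T\le t$.
\end{proof}

\section{Interpolation of conditioned Hardy spaces}

For a compatible couple $(A_0,A_1)$ of quasi-Banach spaces and $x\in A_0+A_1$,
let
\[
K(x,t;A_0,A_1)=\inf\{\|y\|_{A_0}+t\|z\|_{A_1}:x=y+z\}.
\]
The space $(A_0,A_1)_{\theta,\gamma}$ consists of the $x$ for which
$\|x\|_{\theta,\gamma}=\|t^{-\theta}K(x,t;A_0,A_1)\|_{L_\gamma(dt/t)}$ is finite
(see \cite{BL}). The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem~3.5]{Ran}}]\label{main}
Let $0<p<\infty$, $0<\theta<1$, $0<\lambda,\gamma\le\infty$, and
$1/r=(1-\theta)/p$. Then
\[
\big(\h_{p,\lambda}^c(\M),\bmo^c(\M)\big)_{\theta,\gamma}=\h_{r,\gamma}^c(\M)
\]
with equivalent quasi-norms. The constants depend only on $p$, $\theta$,
$\lambda$, and $\gamma$.
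\end{theorem}

We prepare the proof with two applications of Lemma~\ref{stopping}, one for each
inclusion.

\begin{proposition}\label{split}
Let $0<\sigma<\infty$ and $t>0$. Every $x\in\F$ can be written as $x=y+z$ with
$y,z\in\F$,
\[
m_t(y)=0,\qquad\text{and}\qquad\|s_c(z)\|_\infty\le C_\sigma M_\sigma(x,t).
\]
\end{proposition}

\begin{proof}
Let $g\in\M_1$ be a projection of finite trace with $dx_n=g\,dx_n\,g$ for all
$n$. Apply Lemma~\ref{stopping} to $a_n=a_n(x)$, and put
\[
dy_n=dx_nv_n,\qquad dz_n=dx_n(\one-v_n).
\]
Since $v_n\in g\M_{n-1}g$, these are the differences of two martingales in $\F$.
We have $s_c(y)=s_c(y)e$ with $\tau(e)\le t$, and
$s_c(z)^2=\sum_n(\one-v_n)a_n(\one-v_n)$.
\end{proof}

\begin{proposition}\label{good}
Let $0<\sigma<\infty$ and $z\in\bmo^c$. For all $t,\delta>0$ and $N\ge1$,
\[
m_{\delta t}(z^N)\le C_\sigma M_\sigma(z^N,t)+\sqrt{2/\delta}\,\|z\|_{\bmo^c}.
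\]
\end{proposition}

\begin{proof}
The operators $a_n=a_n(z)$, $1\le n\le N$, are bounded by \eqref{bmo}, so
Lemma~\ref{stopping} applies to them. Write $z^N=z'+z''$ in $\Z$, where for
$n\le N$
\[
\Delta_nz'=(\Delta_nz)v_n,\qquad\Delta_nz''=(\Delta_nz)(\one-v_n),
\]
and the other coordinates vanish. Then
$\|s_c(z'')\|_\infty\le C_\sigma M_\sigma(z^N,t)$. Put $v_0=0$. We have
$v_n^2\le v_n$, and each $v_k-v_{k-1}$ is a positive element of $\M_{k-1}$.
Summation by parts and \eqref{bmo} therefore give
\begin{align*}
\|s_c(z')\|_2^2\le\sum_{n=1}^N\tau(a_nv_n)
&=\sum_{k=1}^N\tau\big((v_k-v_{k-1})\,\E_{k-1}(a_k+\dots+a_N)\big)\\
&\le2\|z\|_{\bmo^c}^2\,\tau(v_N)\le2t\,\|z\|_{\bmo^c}^2 .
\end{align*}
By \eqref{m} and Chebyshev's inequality,
$m_{\delta t}(z^N)\le\|s_c(z'')\|_\infty+(\delta t)^{-1/2}\|s_c(z')\|_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

For $x\in\h_{p,\lambda}^c+\bmo^c$, consider the nonincreasing function
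\[
\kappa(x,t)=t^{-1/p}K\big(x,t^{1/p};\h_{p,\lambda}^c,\bmo^c\big)
=\inf_{x=y+z}\big\{t^{-1/p}\|y\|_{\h_{p,\lambda}^c}+\|z\|_{\bmo^c}\big\}.
\]
Since $1/r-1/p=-\theta/p$, a change of variable gives
\begin{equation}\label{change}
\|\kappa(x,\cdot)\|_{r,\gamma}=p^{1/\gamma}\|x\|_{\theta,\gamma}.
\end{equation}
It remains to compare $\kappa(x,\cdot)$ with $m(x)$ in $L_{r,\gamma}$.

\medskip
\noindent$\bullet$ \emph{The inclusion
$\h_{r,\gamma}^c\subseteq(\h_{p,\lambda}^c,\bmo^c)_{\theta,\gamma}$.}
Fix $\sigma$ and $q$ with $p<\sigma<r<q<\infty$. We claim that every
$x\in\h^c_{L_\sigma+L_q}$ belongs to $\h_{p,\lambda}^c+\bmo^c$ and satisfies
\begin{equation}\label{upper}
\kappa(x,t)\le C\,M_\sigma(x,t),\qquad t>0.
\end{equation}
Since $L_{r,\gamma}\subseteq L_\sigma+L_q$, the inclusion follows from this
claim, \eqref{hardy}, and \eqref{change}.

Fix $t$. Suppose first that $x\in\F$, and take $x=y+z$ from
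Proposition~\ref{split}. Then $\|z\|_{\bmo^c}\le C_\sigma M_\sigma(x,t)$.
Moreover, $m_u(y)=0$ for $u\ge t$, while for $u<t$
\[
m_u(y)\le m_u(x)+\|s_c(z)\|_\infty\le(1+C_\sigma)(t/u)^{1/\sigma}M_\sigma(x,t).
\]
As $\sigma>p$, it follows that
$\|y\|_{\h_{p,\lambda}^c}\le Ct^{1/p}M_\sigma(x,t)$. This proves \eqref{upper}
for $x\in\F$.

Now let $0\ne x\in\h^c_{L_\sigma+L_q}$. For fixed $t$, the quasi-norm
$M_\sigma(\cdot,t)$ is dominated by that of $\h^c_{L_\sigma+L_q}$. By
Lemma~\ref{density}, $x$ is the sum in that space of a series
$\sum_{j\ge0}x_{(j)}$ with $x_{(j)}\in\F$ and
$M_\sigma(x_{(j)},t)\le C2^{-j}M_\sigma(x,t)$. Split each term as
$x_{(j)}=y_{(j)}+z_{(j)}$, as above. The series $\sum y_{(j)}$ and
$\sum z_{(j)}$ have geometrically decaying terms, so they converge in
$\h_{p,\lambda}^c$ and $\bmo^c$ respectively. Their sums add up to $x$ in $\Z$
and give \eqref{upper}.

\medskip
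\noindent$\bullet$ \emph{The inclusion
$(\h_{p,\lambda}^c,\bmo^c)_{\theta,\gamma}\subseteq\h_{r,\gamma}^c$.}
This time take $\sigma=p/2$. Let $x$ belong to the interpolation space, and fix
$N$. Consider any decomposition $x=y+z$ with $y\in\h_{p,\lambda}^c$ and
$z\in\bmo^c$. Since $m_u(y^N)\le Cu^{-1/p}\|y\|_{\h_{p,\lambda}^c}$ and
$\sigma<p$, the quasi-triangle inequality gives
\[
M_\sigma(z^N,t)\le C\,M_\sigma(x^N,t)+Ct^{-1/p}\|y\|_{\h_{p,\lambda}^c}.
\]
Let $0<\delta<1$. We bound
$m_{2\delta t}(x^N)\le m_{\delta t}(y^N)+m_{\delta t}(z^N)$ by means of these
two estimates and Proposition~\ref{good}, and take the infimum over all
decompositions. The result is
\begin{equation}\label{lower}
m_{2\delta t}(x^N)\le C\,M_\sigma(x^N,t)+C(\delta)\,\kappa(x,t),\qquad t>0,
\end{equation}
where the first constant does not depend on $\delta$. Put
$Q_N=\|m(x^N)\|_{r,\gamma}$. Taking $L_{r,\gamma}$ quasi-norms in \eqref{lower},
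and using \eqref{hardy} and \eqref{change}, we obtain
\[
(2\delta)^{-1/r}Q_N\le C_1Q_N+C'(\delta)\|x\|_{\theta,\gamma},
\]
with $C_1$ independent of $\delta$ and $N$.

The number $Q_N$ is finite. Indeed, \eqref{bmo} gives
$\|s_c(z^N)\|_\infty\le\sqrt N\|z\|_{\bmo^c}$ in every decomposition, so that
$m_t(x^N)\le C\sqrt N\,\kappa(x,t)$. We may therefore choose $\delta$ with
$(2\delta)^{-1/r}\ge C_1+1$ and conclude that
$Q_N\le C\|x\|_{\theta,\gamma}$. Letting $N\to\infty$,
\[
\|m(x)\|_{r,\gamma}\le C\|x\|_{\theta,\gamma}.
\]
Finally, $\kappa(x,t)\to0$ as $t\to\infty$ by \eqref{change}. So there are
decompositions $x=y+z$ with $y\in\overline\F$ and $\|z\|_{\bmo^c}$ arbitrarily
small. Hence $x\in\overline\F$, and $x\in\h_{r,\gamma}^c$. \qed

\begin{remark}
Let $\h_\infty^c$ be the completion of $\F$ for the norm $\|s_c(x)\|_\infty$.
The first half of the proof controls $z$ in this space, so Theorem~\ref{main}
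also holds with $\h_\infty^c$ in place of $\bmo^c$. Moreover,
Proposition~\ref{split} with $\sigma=p$ gives
\[
K\big(x,t^{1/p};\h_p^c,\h_\infty^c\big)
\le C\Big(\int_0^t\mu_u(s_c(x))^p\,du\Big)^{1/p},\qquad x\in\F,\quad 0<p<\infty.
\]
This is the $K$-closedness estimate of \cite{Ran2}.
\end{remark}

\subsection{The complex method}

We use the same definition as \cite{Ran}. Consider finite sums
$F(\zeta)=\sum_k\varphi_k(\zeta)w_k$, where $w_k\in A_0\cap A_1$ and the scalar
functions $\varphi_k$ are bounded and continuous on the strip
$0\le\operatorname{Re}\zeta\le1$ and analytic in its interior. For
$x\in A_0\cap A_1$, let
\[
\|x\|_{[\theta]}=\inf_{F(\theta)=x}\ \max_{j=0,1}\ \sup_{\eta\in\mathbb R}
\|F(j+i\eta)\|_{A_j}.
\]
Then $[A_0,A_1]_\theta$ is the completion of $A_0\cap A_1$ for this quasi-norm.

\begin{theorem}[{\cite[Theorem~3.16]{Ran}}]\label{complex}
Let $0<p,q<\infty$, $0<\theta<1$, and $1/r=(1-\theta)/p+\theta/q$. Then
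$[\h_p^c(\M),\h_q^c(\M)]_\theta=\h_r^c(\M)$ with equivalent quasi-norms.
\end{theorem}

\begin{proof}
We have $[L_p(\N),L_q(\N)]_\theta=L_r(\N)$ by \cite[Theorem~4.1]{Xu}. Applying
$U$ gives $\|x\|_{\h_r^c}\le\|x\|_{[\theta]}$ on $\h_p^c\cap\h_q^c$. By
Lemma~\ref{density}, $\F$ is dense both in this intersection and in $\h_r^c$. So
it suffices to prove $\|x\|_{[\theta]}\le C$ for $x\in\F$ with
$\|x\|_{\h_r^c}=1$.

Let $\sigma=r/2$ and $c_k=M_\sigma(x,2^k)>0$ for $k\in\mathbb Z$. By
\eqref{hardy}, $\sum_k2^kc_k^r\le C$. Proposition~\ref{split} provides
decompositions $x=y_k+z_k$ in $\F$ with $m_{2^k}(y_k)=0$ and
$\|s_c(z_k)\|_\infty\le Cc_k$. For large $k$ we may take $y_k=x$, because
$s_c(x)$ has support of finite trace. For $k$ near $-\infty$ we may take
$y_k=0$, because $c_k$ tends to $\|s_c(x)\|_\infty$ there. Put
$w_k=y_{k+1}-y_k=z_k-z_{k+1}$. Then $x=\sum_kw_k$ is a finite sum, with
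\[
m_{3\cdot2^k}(w_k)=0,\qquad\|s_c(w_k)\|_\infty\le Cc_k .
\]
For any scalars $\beta_k$, \eqref{m} gives
$m_{3\cdot2^j}(\sum_k\beta_kw_k)\le C\sum_{k\ge j}|\beta_k|c_k$. Hence, for
$0<\rho<\infty$,
\[
\Big\|\sum_k\beta_kw_k\Big\|_{\h_\rho^c}^\rho
\le C\sum_j2^j\Big(\sum_{k\ge j}|\beta_k|c_k\Big)^\rho
\le C\sum_k2^k(|\beta_k|c_k)^\rho .
\]
The second inequality follows from
$(\sum_{k\ge j}d_k)^\rho\le C\sum_{k\ge j}2^{(k-j)/2}d_k^\rho$ for $d_k\ge0$.
Now let
\[
F(\zeta)=\sum_kc_k^{\,r(1-\zeta)/p+r\zeta/q-1}\,w_k .
\]
Then $F(\theta)=x$, and both $\|F(i\eta)\|_{\h_p^c}^p$ and
$\|F(1+i\eta)\|_{\h_q^c}^q$ are at most $C\sum_k2^kc_k^r\le C$.
\end{proof}

The row versions of Theorems~\ref{main} and~\ref{complex} follow by taking
adjoints.

\end{document}
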